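\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ft}{{\mathfrak t}}
\newcommand{\De}{{\Delta}}
\newcommand{\La}{{\Lambda}}
\newcommand{\la}{{\lambda}}
\newcommand{\ka}{{\kappa}}
\newcommand{\ga}{{\gamma}}
\newcommand{\be}{{\beta}}
\newcommand{\si}{{\sigma}}
\newcommand{\p}{{\partial}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Mass linear functions on polytopes of arbitrary dimension}
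\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear function is mass linear on a smooth polytope if its value at the center of mass depends linearly on the support numbers. McDuff and Tolman classified these functions in dimensions at most four, where the essential ones live on blowups of bundles and of double expansions. We give a recursive classification in every dimension. The mass linear pairs are exactly those obtained from a weighted simplex bundle by weighted blowups and antiflips, where each step satisfies a balancing condition on a polytope of lower dimension. Smooth blowups no longer suffice in any dimension above four.

We also characterize mass linearity by a finite system of linear equations in the volumes of parallel faces. We use this to answer the questions posed by McDuff and Tolman. In particular, every mass linear function is fully mass linear in the sense of Shelukhin.
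\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

Let $(M,\omega,T)$ be a symplectic toric manifold with moment polytope $\De$. McDuff and Tolman showed in \cite{I} that a circle in $T$ can have finite order in $\pi_1(\Symp(M,\omega))$ only if its generator is mass linear on $\De$. They classified the mass linear functions in dimensions at most three in \cite{I}, and the essential ones in dimension four in \cite{II}. By \cite[Theorem~1.1.1]{II}, a smooth $4$-dimensional polytope with an essential mass linear function is an iterated blowup of a bundle, of one of three kinds, or of a double expansion of a polygon. Partial results in higher dimensions appear in \cite{Ch,Mc,Vi}, but we know of no classification there. This paper gives one.

Let $\ft$ be an $n$-dimensional real vector space with lattice $\ft_\Z$, and let $\La\subset\ft^*$ be the dual lattice. Fix conormals $\eta_1,\dots,\eta_N\in\ft_\Z$ that positively span $\ft$. For $\ka\in\R^N$ and $K\subset\{1,\dots,N\}$ put
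\begin{gather*}
\ell_i(p)=\ka_i-\langle\eta_i,p\rangle,\qquad
\De=\De(\ka)=\{p\in\ft^*\mid \ell_i(p)\ge0\ \forall\, i\},\\
F_K=\{p\in\De\mid \ell_k(p)=0\ \forall\, k\in K\}.
\end{gather*}
We write $K-i$ for $K\smallsetminus\{i\}$ and $K+i$ for $K\cup\{i\}$. We call $K$ {\bf dependent} if the conormals $\eta_k$, $k\in K$, are linearly dependent. A {\bf circuit} is a minimal dependent set.

The polytope is {\bf simple} if $F_K=\emptyset$ for every dependent $K$. Here the conormals need not be primitive and some $F_i$ may be empty. The {\bf chamber} of $\De$ is the set of support vectors for which the same $F_K$ are nonempty. A simple polytope is {\bf smooth} if every $F_i$ is a facet and the conormals at each vertex form a lattice basis. Volumes of faces are normalized by the lattice, so a vertex has volume $1$; the empty set has volume $0$.

An element $H\in\ft$ is {\bf mass linear} with {\bf coefficients} $\ga\in\R^N$ if the center of mass satisfies $\langle H,c_\De(\ka)\rangle=\sum\ga_i\ka_i$ on the chamber. Then $H=\sum\ga_i\eta_i$ by \cite[Lemma~2.6]{I}. So we may work with $\ga$ alone. Put
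$$
h=\sum_i\ga_i\ell_i,
$$
and call $\ga$ {\bf mass linear} if $\int_\De h=0$ throughout the chamber. The facet $F_i$ is {\bf asymmetric} if $\ga_i\ne0$, and {\bf symmetric} otherwise. Two facets of a smooth polytope are {\bf equivalent} if some nonzero vector is parallel to all the other facets. If $\ga$ sums to zero over each equivalence class, then it is mass linear and is called {\bf inessential}. The other mass linear vectors are {\bf essential}.

We shall also need a discrete version. Call $\ga$ {\bf lattice mass linear} on a simple polytope if
$$
\sum_{p\in\De(\ka)\cap\La}h(p)=0\qquad\text{for all integral $\ka$ in the chamber.}
$$
Rescaling $\ka$ shows that this implies mass linearity. We will see that the converse holds for smooth polytopes.

Each circuit can be written as $I\sqcup J$, with a relation
\begin{equation}\label{eq:rel}
\sum_{i\in I}a_i\eta_i=\sum_{j\in J}b_j\eta_j
\end{equation}
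whose coefficients are positive integers with no common factor. It determines a linear form
\begin{equation}\label{eq:beta}
\be(\ka)=\sum_{I}a_i\ka_i-\sum_Jb_j\ka_j=\sum_Ia_i\ell_i-\sum_Jb_j\ell_j .
\end{equation}
Suppose that $\be$ is the only circuit form vanishing at $\ka^0$, and that the face $Z=F_{I\cup J}$ of $\De(\ka^0)$ is nonempty. Let $\De_\pm$ be the nearby polytopes with $\pm\be>0$.

\begin{defn}\label{def:move}
If $|I|\ge2$ and $\sum a_i>\sum b_j$, the passage from $\De_-$ to $\De_+$ is an {\bf elementary move} with {\bf center} $Z$. It is {\bf balanced} for $\ga$ if
\begin{itemize}
\item[(B1)] $(\ga_k)_{k\notin I\cup J}$ is lattice mass linear on $Z$; and
\item[(B2)] the faces $Z_i=F_{(I\cup J)-i}$ of $\De_+$, $i\in I$, satisfy $\sum_{i\in I}\ga_i\,\#(Z_i\cap\La)=0$ for all integral $\ka$ in the chamber of $\De_+$.
\end{itemize}
\end{defn}

The center is a simple polytope of dimension less than $n$, and each $Z_i$ is a copy of $Z$ with altered support numbers; see \S\ref{ss:moves}. There are three kinds of move. If $J=\emptyset$, then $\De_-$ is empty and $\De_+$ is a {\bf weighted simplex bundle} over $Z$. If $|J|=1$, the move is a {\bf weighted blowup}. If $|J|\ge2$, it is an {\bf antiflip}.

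\begin{thm}\label{thm:main}
Let $\De$ be a smooth polytope of any positive dimension.
\begin{itemize}
\item[(i)] After a small perturbation of its support numbers, $\De$ can be built from the empty polytope by finitely many elementary moves, separated by deformations within chambers. The first move produces a weighted simplex bundle. The others are weighted blowups and antiflips.
\item[(ii)] For any such sequence, $\ga\in\R^N$ is mass linear on $\De$ if and only if every move is balanced. In this case $\ga$ is mass linear on each intermediate polytope.
\end{itemize}
The same holds for every simple polytope whose $F_i$ are all nonempty, if ``mass linear'' is replaced by ``lattice mass linear''.
\end{thm}

In (B1), an index $k$ with $F_k\cap Z=\emptyset$ must have $\ga_k=0$, and can then be discarded. So the last sentence of the theorem applies to $Z$, and the description recurses down to dimension $0$, where all coefficients vanish.

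The second theorem finds the mass linear functions on a given polytope directly. Let $B_m$ denote the barycenter of the union of the $m$-dimensional faces.

\begin{thm}\label{thm:crit}
Let $\De$ be a smooth polytope, $\ga\in\R^N$, and $H=\sum\ga_i\eta_i$. The following are equivalent.
\begin{itemize}
\item[(i)] $\ga$ is mass linear.
\item[(ii)] For the one given value of $\ka$, and every dependent set $K$,
$$\sum_{i\in K}\ga_i\vol F_{K-i}=0.$$
\item[(iii)] $\sum_i\ga_i\int_\De g(\ell_i)=0$ for every continuous $g\colon\R\to\R$ and all $\ka$ in the chamber.
\item[(iv)] $\langle H,B_m\rangle=\sum\ga_i\ka_i$ for $0\le m\le n$ and all $\ka$ in the chamber.
\end{itemize}
If they hold, the classes $x_i\in H^2(M;\R)$ of the toric divisors satisfy
\begin{equation}\label{eq:power}
\sum_i\ga_ix_i^m=0\qquad\text{for all }m\ge0.
\end{equation}
\end{thm}

The nonempty faces in each equation of (ii) are parallel. Condition (iii) says that mass linear functions are the linear relations among the Duistermaat--Heckman measures of the $N$ circles $\eta_i$.

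The intermediate polytopes in Theorem~\ref{thm:main} need not be smooth. The next result shows that the description by smooth blowups in \cite{II} stops at dimension four.

\begin{thm}\label{thm:ex}
For every $n\ge5$ there is a smooth $n$-dimensional polytope that has an essential mass linear function but is not a bundle, an expansion, or a blowup of a smooth polytope.
\end{thm}

These examples are \emph{twisted expansions}, defined in \S\ref{ss:twist}. Proposition~\ref{prop:recog} shows that this smooth, nonrecursive construction gives every mass linear pair whose nonzero coefficients have no vanishing proper subsum. This includes every pair with three asymmetric facets.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has three steps.

\step{Step 1:} \emph{The sequence of moves exists.}
Push all facets inward at unit speed, and read the resulting changes of chamber backwards. This is Lemma~\ref{le:sweep}.

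\step{Step 2:} \emph{On a smooth polytope, mass linear vectors are lattice mass linear.}
This is Corollary~\ref{cor:lattice}. It follows from \eqref{eq:power} and the Euler--Maclaurin formula.

\step{Step 3:} \emph{Across an elementary move, $\ga$ is lattice mass linear on $\De_+$ if and only if it is lattice mass linear on $\De_-$ and the move is balanced.}
This is Proposition~\ref{prop:wall}. The inequality $\sum a_i>\sum b_j$ is what allows the condition to pass from $\De_+$ to $\De_-$.

\medskip
Every $\ga$ is lattice mass linear on the empty polytope. So Step 3 and induction on the number of moves prove (ii) in its lattice form, and Step 2 completes the proof. \qed

\subsection{Questions and comments}

Five questions are posed in \cite[\S1.3]{II}. Question 1.3.5 asks whether every mass linear function is \emph{fully mass linear} in the sense of Shelukhin \cite{Sh}, that is, takes the same value at all the $B_m$. This was known for $n\le3$ by \cite{Mc} and for $n=4$ by \cite{II}. Theorem~\ref{thm:crit} proves it for all $n$. The other answers are as follows.

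\begin{itemize}
\item If all facets are asymmetric, then two of them are equivalent (Question 1.3.1; Proposition~\ref{prop:wide}). This was known for $n\le4$ by \cite[Appendix]{I}, and for $n=5$ with at most nine facets by \cite{Ch}.
\item Proposition~\ref{prop:large} lists the polytopes whose mass linear functions form a space of dimension $n-1$ (Question 1.3.2). That question also asks for an expansion, not a bundle over a simplex, with all facets asymmetric. For this, expand a pentagon once along each edge and take an inessential function.
\item Only the cube has $2n$ asymmetric facets (Question 1.3.3; Proposition~\ref{prop:cube}).
\item Blowing up a face $f$ preserves the mass linearity of $H$ exactly when $\langle H,c_f\rangle=\langle H,c_\De\rangle$ on the chamber. This holds if $f$ lies in all asymmetric facets (Question 1.3.4; Proposition~\ref{prop:blow}).
\end{itemize}

Two limitations should be stated. Theorem~\ref{thm:main} is recursive, and we do not rederive from it the more explicit four-dimensional list of \cite{II}. Also, we do not prove that an integral mass linear function generates a loop of finite order in $\pi_1(\Symp(M,\omega))$. Theorem~\ref{thm:crit} shows only that the barycenter obstructions of \cite{Sh} all vanish for such a loop.

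Several ingredients come from earlier work. Differentiating volumes and moments in $\ka$ is the basic method of \cite{I} and \cite[\S4]{Mc}. Lemma~\ref{le:block} is a weighted form of the fact, from \cite[Appendix]{I}, that an asymmetric facet is joined by an edge to every vertex off it. The inward motion in Step 1 is the toric minimal model program of Reid \cite{Re}, seen through adjoint polytopes as in \cite{DHNP}. Lemma~\ref{le:overlap} is a known property of partition functions, and difference operators are a standard tool for their wall crossing; see \cite{DPV,Pa}. The role of $\sum a_i>\sum b_j$ is analogous to its role in Kawamata's comparison of derived categories \cite{Ka}. Toric manifolds over combinatorial wedges, which include those of our twisted expansions along a facet, were studied by Choi and Park \cite{CP}.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:con} collects background and describes the two constructions. Section~\ref{sec:ex} treats the examples, using Theorem~\ref{thm:crit}. Section~\ref{sec:n}, which is independent of Section~\ref{sec:ex}, proves Theorem~\ref{thm:crit} and Steps 2 and 3. Section~\ref{sec:further} answers the remaining questions.

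\section{Constructions}\label{sec:con}

\subsection{Review of basic results}

Let $\De$ be smooth. Write $\p_i=\p/\p\ka_i$ and $\p_K=\prod_{k\in K}\p_k$. On the chamber, $V=\vol\De$ and $\int_\De h$ are polynomials in $\ka$. For $k\notin K$ and polynomial $g(p,\ka)$, moving one facet gives
$\p_k\int_{F_K}g=\int_{F_{K+k}}g+\int_{F_K}\p_kg$. By induction, for every $K$,
\begin{equation}\label{eq:der}
\p_KV=\vol F_K,\qquad
\p_K\int_\De h=\int_{F_K}h+\sum_{i\in K}\ga_i\vol F_{K-i}.
\end{equation}

The map $\p_i\mapsto x_i$ identifies $\R[\p_1,\dots,\p_N]/\operatorname{Ann}(V)$ with $H^*(M;\R)$; see \cite{Ti}. The volume of a face is the integral of $\exp(\sum\ka_ix_i)$ over the corresponding submanifold. We have $\sum c_ix_i=0$ exactly when $c_i=\langle\eta_i,\xi\rangle$ for some $\xi\in\ft^*$. Moreover $F_i$ and $F_j$ are equivalent exactly when $x_i=x_j$ \cite[Remark~2.1.10]{II}.

\begin{lemma}\label{le:res}
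Let $f=F_K$ be a face with $\int_fh=0$ on the chamber. Then $\ga_k=0$ whenever $F_k\cap f=\emptyset$, and the coefficients of the facets of $f$ form a mass linear vector on $f$.
\end{lemma}

\begin{proof}
If $F_k\cap f=\emptyset$, then $0=\p_k\int_fh=\ga_k\vol f$. The remaining $\ell_k$ with $k\notin K$ restrict to the defining functions of the facets of $f$.
\end{proof}

For a vertex $v$, let $\si_v$ be the set of indices of the facets through $v$. For $j\notin\si_v$, the {\bf block} $B(v,j)$ consists of $j$ and those $i\in\si_v$ for which the edge leaving $F_i$ at $v$ ends on $F_j$. The blocks at $v$ partition $\{1,\dots,N\}$. By smoothness, along the primitive direction of such an edge $\ell_i$ increases and $\ell_j$ decreases at unit rate. So the edge has length $\ell_j(v)$.

\begin{lemma}\label{le:block}
A mass linear vector sums to zero over every block.
\end{lemma}

\begin{proof}
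Apply \eqref{eq:der} to $K=\si_v+j$. Then $F_K=\emptyset$, and $F_{K-i}$ is a vertex if $i\in B(v,j)$ and is empty otherwise.
\end{proof}

We use two classical formulas for smooth polytopes. Write $\zeta\in\ft$ as $\sum_{k\in\si_v}\zeta^v_k\eta_k$. For generic $\zeta$, Brion's formula \cite{Br} states that
\begin{equation}\label{eq:brion}
\int_{F_K}e^{\langle\zeta,p\rangle}=\sum_{v\in F_K}\frac{e^{\langle\zeta,v\rangle}}{\prod_{k\in\si_v\smallsetminus K}\zeta_k^v}.
\end{equation}
Put $\tau(x)=x/(1-e^{-x})$. For integral $\ka$ in the chamber and polynomial $g$, the Khovanskii--Pukhlikov formula \cite{KP} states that
\begin{equation}\label{eq:KP}
\sum_{p\in\De(\ka)\cap\La}g(p)=\prod_i\tau\Bigl(\frac{\p}{\p\delta_i}\Bigr)\Big|_{\delta=0}\int_{\De(\ka+\delta)}g .
\end{equation}

Now let $\De$ be only simple, with chamber $\Cc$. The sum of a polynomial in $(p,\ka)$ over $\De(\ka)\cap\La$ agrees on $\Cc\cap\Z^N$ with a \emph{quasi-polynomial}, that is, a function that is polynomial on each coset of a finite index sublattice; see \cite{BV,BeV}. Define
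$$
\phi(\ka)=\sum_{p\in\De(\ka)\cap\La}h(p)\qquad\text{for all }\ka\in\Z^N,
$$
and let $\phi_\Cc$ be the quasi-polynomial that agrees with $\phi$ on $\Cc$. Lattice mass linearity means $\phi_\Cc=0$.

\begin{lemma}\label{le:overlap}
If $\ka\in\Z^N$ and $\ka+\theta\in\Cc$ for some $\theta\in[0,1)^N$, then $\phi(\ka)=\phi_\Cc(\ka)$.
\end{lemma}

\begin{proof}
Since $\Cc$ is open, we may take $\theta$ rational. For every $\ka'\in\Z^N$, the polytopes $\De(\ka')$ and $\De(\ka'+\theta)$ have the same lattice points. Clearing denominators in the inequalities for the second one, we see that $\phi$ agrees with a quasi-polynomial on $\Cc-\theta$. The set $\Cc\cap(\Cc-\theta)$ contains arbitrarily large balls, so this quasi-polynomial is $\phi_\Cc$.
\end{proof}

\subsection{Elementary moves}\label{ss:moves}

Take $\ka^0$ as in Definition~\ref{def:move}. The center $Z$ has dimension $n+1-|I|-|J|$. We give it the lattice induced by $\La$, and as conormals the images of the $\eta_k$, $k\notin I\cup J$, modulo the span of the conormals in the circuit. It is simple, since no other circuit form vanishes at $\ka^0$.

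For the same reason $\De_\pm$ are simple. By \eqref{eq:beta}, $F_I=\emptyset$ in $\De_+$ and $F_J=\emptyset$ in $\De_-$. For small $\be>0$, the face $F_J$ of $\De_+$ is the union of the slices $\{\ell_i=y_i\ \forall\, i\in I\}$, where $y$ runs over the simplex $\{y\ge0,\ \sum a_iy_i=\be\}$. Each slice is a small deformation of $Z$. Thus $F_J$ is a weighted simplex bundle over $Z$, and the $Z_i$ are the slices at the vertices of the simplex. If $J=\emptyset$, this face is all of $\De_+$. If $J\ne\emptyset$, the same argument shows that $\De_-$ is nonempty.

\begin{lemma}\label{le:sweep}
Part (i) of Theorem~\ref{thm:main} holds for every simple polytope of positive dimension whose $F_i$ are all nonempty.
\end{lemma}

\begin{proof}
Put $\one=(1,\dots,1)$. Distinct circuits have nonproportional forms. Hence for generic $\ka$ in the chamber, the ray $\ka-t\one$, $t\ge0$, meets the hyperplanes $\{\be=0\}$ transversally and one at a time. The polytope $\De(\ka-t\one)$ is empty for large $t$. Its chamber changes only at a crossing where the face defined by the circuit is nonempty.

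At such a crossing, orient the relation \eqref{eq:rel} so that $\be(\one)=\sum a_i-\sum b_j>0$. As $t$ increases we pass from $\De_+$ to $\De_-$. Suppose that $I=\{i\}$. Then $F_i$ is empty just before the crossing, but is nonempty at $t=0$ and at the crossing. This is impossible, because the set of pairs $(p,t)$ with $p\in F_i(\ka-t\one)$ is convex. So $|I|\ge2$, and each crossing is the reverse of an elementary move. The last crossing, and no other, has $J=\emptyset$.
\end{proof}

\subsection{Twisted expansions}\label{ss:twist}

Let $\wt\De$ be a smooth polytope. Let $\wt\ell_0=\ka_0-\langle\nu,\cdot\rangle$, with $\nu$ integral, be either positive on $\wt\De$ or the defining function of a facet $\wt F_0$. In the first case put $\wt F_0=\emptyset$. Let $\wt\ell_m$, $m\in R$, define the other facets $\wt F_m$.

Put $d_0=0$ and choose $d_1,\dots,d_k\in\Z^R$. For a vertex $v$ of $\wt\De$ put $\la_v=\wt\ell_0(v)$. If $\la_v>0$, let $v(d_i)$ be the displacement of $v$ caused by adding $d_i$ to the support numbers of the facets through $v$. For all such $v$ and all $i$, assume that
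\begin{itemize}
\item[(T1)] $\langle\nu,v(d_i)\rangle=0$; and
\item[(T2)] $\wt\ell_m\bigl(v+\la_vv(d_i)\bigr)+\la_vd_{im}>0$ for each $m\in R$ with $v\notin\wt F_m$.
\end{itemize}

\begin{defn}
The {\bf twisted expansion} with these data is
$$
\De=\Bigl\{(p,y_0,\dots,y_k)\ \Big|\ y_i\ge0,\ \ \sum_iy_i=\wt\ell_0(p),\ \ \wt\ell_m(p)+\sum_iy_id_{im}\ge0\ \ \forall\, m\in R\Bigr\},
$$
with lattice coordinates $(p,y_1,\dots,y_k)$. The facets $F_i=\{y_i=0\}$, for $i\in S=\{0,\dots,k\}$, are of {\bf base type}.
\end{defn}

If $\nu=0$, this is a $\De_k$ bundle over $\wt\De$. If $\wt F_0\neq\emptyset$ and all $d_i$ vanish, it is the $k$-fold expansion of \cite[Definition~2.3.1]{II}. In all cases $\wt\De$ is the face $F_{S-0}$.

\begin{lemma}\label{le:vert}
The polytope $\De$ is smooth. Its vertices are the points $(v,0)$ with $\la_v=0$, and the points $v_i=(v+\la_vv(d_i),\la_ve_i)$ with $\la_v>0$ and $i\in S$. Consequently, for $K\subset R$,
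\begin{itemize}
\item if $S'\subsetneq S$, then $F_{K\cup S'}\ne\emptyset$ exactly when $\wt F_K\ne\emptyset$; and
\item $F_{K\cup S}\ne\emptyset$ exactly when $\wt F_K\cap\wt F_0\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
By (T1) and (T2), each listed point lies in $\De$ and satisfies exactly $\dim\De$ of the inequalities with equality. The corresponding conormals form a lattice basis. At $(v,0)$ this follows from a unipotent change of coordinates. At $v_i$, the lattice vectors parallel to the facets $F_m$, $m\in\si_v$, have the basis $(v(d_j),e_j-e_0)$, $1\le j\le k$. By (T1) these vectors preserve $\sum_{j\in S}y_j$, so any $k$ of the $y_j$ are lattice coordinates on their span.

Drop one equality at a listed point. We claim that a second listed point satisfies the remaining ones. If the dropped index lies in $R$, use the neighboring vertex of $\wt\De$. If it is $j\in S$ and $\la_v>0$, use $v_j$. If it is $j\in S$ and $\la_v=0$, use $v'_j$, where $v'$ is the end of the edge of $\wt\De$ that leaves $\wt F_0$ at $v$. So every edge at a listed point is bounded and ends at a listed point. Since the edge graph is connected, $\De$ is bounded and the list is complete.
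\end{proof}

\section{Examples of essential mass linear functions}\label{sec:ex}

\subsection{Mass linear functions on twisted expansions}

Keep the notation of \S\ref{ss:twist}. Let $\wt M\subset M$ be the toric manifold of $\wt\De$, and put $D_i=\sum_md_{im}x_m\in H^2(\wt M;\R)$.

\begin{prop}\label{prop:twist}
A vector $\ga$ supported on $S$ is mass linear on the twisted expansion if and only if
\begin{equation}\label{eq:D}
\sum_{i\in S}\ga_iD_i^m=0\quad\text{in }H^*(\wt M;\R)\text{ for all }m\ge0.
\end{equation}
Two base-type facets $F_i$ and $F_j$ are equivalent exactly when $D_i=D_j$.
\end{prop}

\begin{proof}
The direction $(0,e_i-e_0)$ gives the relation $x_i=x_0-\sum_md_{im}x_m$ in $H^2(M)$. If $\ga$ is mass linear, then $\sum\ga_ie^{x_i}=0$ by \eqref{eq:power}. Dividing by $e^{x_0}$ and restricting to $\wt M$ gives \eqref{eq:D}.

Conversely, assume \eqref{eq:D}. We verify Theorem~\ref{thm:crit}(ii). Let $K$ be dependent, with $F_{K-i}\ne\emptyset$ for some $i\in K\cap S$. By Lemma~\ref{le:vert}, $K=K'\cup S$ with $K'\subset R$, and $F_{K-j}$ has the vertices $v_j$, $v\in\wt F_{K'}$, for each $j\in S$. Since $K$ is dependent, $\wt\ell_0$ has a constant value $\la$ on $F_{K-0}=\wt F_{K'}$. Thus $F_{K-j}$ is the polytope $\wt F_{K'}$ with $\la d_j$ added to the support numbers. Its volume is the integral of $\exp([\omega]+\la D_j)$ over the submanifold of $\wt M$ given by $\wt F_{K'}$. Hence $\sum\ga_j\vol F_{K-j}=0$.

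If $x_i=x_j$, restriction to $\wt M$ gives $D_i=D_j$. If $D_i=D_j$, then adding $d_i-d_j$ to the support numbers translates $\wt\De$ by a vector $q$, and $\langle\nu,q\rangle=0$ by (T1). Then $(q,e_i-e_j)$ is parallel to all facets except $F_i$ and $F_j$.
\end{proof}

\begin{prop}\label{prop:recog}
Let $\ga\neq0$ be mass linear on a smooth polytope $\De$. Assume that $\ga$ does not sum to zero over any nonempty proper subset of its support. Then $\De$ is a twisted expansion whose base-type facets are the asymmetric facets, and \eqref{eq:D} holds.
\end{prop}

\begin{proof}
Label the support $S=\{0,\dots,k\}$. By Lemma~\ref{le:block}, at each vertex $S$ lies in a single block. So each vertex misses at most one of $F_0,\dots,F_k$. If it misses $F_j$, then the edges leaving the other $F_i$, $i\in S$, all end on $F_j$. It follows that $\wt\De=F_{S-0}$ is nonempty and meets $F_m$ for every $m\notin S$.

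Choose lattice coordinates $(p,y_1,\dots,y_k)$ with $y_i=\ell_i$, whose $y$-axes are the edges leaving $\wt\De$ at some vertex off $F_0$. Then
$$
\ell_0=\wt\ell_0(p)-\sum_{i\ge1}y_i,\qquad \ell_m=\wt\ell_m(p)+\sum_{i\ge1}y_id_{im}\quad(m\notin S),
$$
for some integers $d_{im}$. At any vertex $v$ of $\wt\De$ off $F_0$, the edge leaving $F_i$ has direction $(v(d_i),e_i)$ in these coordinates. Since $\ell_0$ decreases at unit rate along it, (T1) holds. Since it ends on $F_0$ and on no other new facet, (T2) holds. Now apply Proposition~\ref{prop:twist}.
\end{proof}

With three asymmetric facets the hypothesis is automatic. Then \eqref{eq:D} says that $\ga_0+\ga_1+\ga_2=0$ and that $D_1=\ga_2D$ and $D_2=-\ga_1D$ for a class $D$ with $D^2=0$. The vector $\ga$ is essential exactly when $D\ne0$. This extends \cite[\S4.1]{II}, which assumes either that $n=4$ or that the three conormals are dependent.

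\subsection{Minimal examples}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Give $\R^3$ the lattice $\Z^3+\Z(\frac12,\frac12,\frac12)$. Let $\wt\De$ be a cube with its eight corners cut off, with conormals
$$
\pm e_1,\quad\pm e_2,\quad\pm e_3,\quad \tfrac12(\pm1,\pm1,\pm1).
$$
It is smooth, with six octagons, eight triangles and $24$ vertices. Let $\wt F_0$ be the octagon with conormal $\nu=e_1$.

For a conormal $\wt\eta_m$ with third coordinate $z_m$, put $\hat d_m=\max(0,2z_m)\in\Z$. Adding $t\hat d$ to the support numbers, for $t\geq0$, raises the upper half of $\wt\De$ by $(0,0,2t)$ and leaves the lower half fixed. This stays in the chamber, and each $v(\hat d)$ is $0$ or $(0,0,2)$. So $d_i=i\hat d$, for $0\le i\le k=n-3$, satisfy (T1) and (T2). Let $\De$ be the twisted expansion.

The volume of $\wt\De$ is a nonconstant affine function of $t$, whatever the initial support numbers. So the class $D$ of $\hat d$ satisfies $D\ne0$ and $D^2=0$. Put $\ga_i=(-1)^i\binom ki$. As $k\ge2$, we have $\sum\ga_i=\sum i\ga_i=0$. By Proposition~\ref{prop:twist}, $\ga$ is mass linear and no two base-type facets are equivalent. Hence $\ga$ is essential.

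An expansion has two equivalent facets, and every vertex lies on one of any two equivalent facets. Two facets of $\wt\De$ contain at most $16$ of its vertices. So by Lemma~\ref{le:vert}, two facets of $\De$ that are not both of base type miss a common vertex. Thus $\De$ is not an expansion.

Call $K$ a \emph{minimal nonface} if it is minimal with $F_K=\emptyset$. By Lemma~\ref{le:vert}, the minimal nonfaces of $\De$ are those of $\wt\De$, with $0$ replaced by $S$. A bundle is combinatorially a product, so its facets split into two classes with each minimal nonface inside one class. But any two triangles of $\wt\De$ are disjoint, and each octagon is disjoint from some triangle. So $\De$ is not a bundle.

Finally, suppose that $F_m$ is the exceptional divisor of a blowup along $F_I$. It is symmetric (see Proposition~\ref{prop:blow}), so $m\in R$. By \cite[Proposition~2.5.1]{II}, $\eta_m=\sum_I\eta_i$ and $F_m$ is a simplex bundle whose fiber facets are indexed by $I$. So $I$ is a minimal nonface of $F_m$ that is disjoint from all its other minimal nonfaces. By Lemma~\ref{le:vert} there are two possibilities. Either $I=S$, or $\wt F_m$ is a triangle and $I$ consists of its three neighbors, with $0$ replaced by $S$. Restricted to $\wt\De$, the sum $\sum_I\eta_i$ is $\nu$ in the first case and $2\wt\eta_m$ in the second. Neither equals $\wt\eta_m$, so $\De$ is not a blowup.
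\end{proof}

\section{$n$-dimensional polytopes}\label{sec:n}

\subsection{Parallel faces}

In this subsection $\De$ is smooth. Let $C$ be a circuit such that $F_{C-i}\ne\emptyset$ for some $i\in C$. Write its relation as $\sum_{k\in C}a_k\eta_k=0$, with coprime integers $a_k$ of either sign, and put $\be_C=\sum a_k\ka_k$. On $F_{C-i}$ we have $\be_C=a_i\ell_i\neq0$. Choose the overall sign so that $\be_C>0$. The conormals indexed by $C-i$ are part of a lattice basis, so $a_i=\pm1$. Hence
\begin{equation}\label{eq:one}
a_i=1\quad\text{and}\quad \ell_i=\be_C\ \text{ on }F_{C-i},\qquad\text{whenever }F_{C-i}\ne\emptyset.
\end{equation}
Below, for $c\neq0$, the operator $(\p_k+c)^{-1}$ acts on polynomials by its power series.

\begin{lemma}\label{le:loc}
For real $s\ne0$,
$$
\int_\De e^{-s\ell_i}=(\p_i+s)^{-1}\p_iV-s\sum_{C}e^{-s\be_C}\prod_{k\in C}(\p_k-sa_k)^{-1}\vol F_{C-i},
$$
where $C$ runs over the circuits that contain $i$ and have $F_{C-i}\ne\emptyset$.
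\end{lemma}

\begin{proof}
A vertex $v\notin F_i$ lies on exactly one of these faces $F_{C-i}$, namely the one for which $C$ is the circuit in $\si_v+i$. There $\eta_i=-\sum_{C-i}a_k\eta_k$.

Apply \eqref{eq:brion} to $\De$ with the vector $\zeta+s\eta_i$, and multiply by $e^{-s\ka_i}$. Group the vertices according to the faces $F_i$ and $F_{C-i}$. By \eqref{eq:one}, the group of the face $F_K$ contributes
\begin{equation}\label{eq:group}
\sum_{v\in F_K}\frac{e^{\langle\zeta,v\rangle}}{\prod_{k\in K}(\zeta_k^v+c_k)\prod_{k\in\si_v\smallsetminus K}\zeta_k^v}
\end{equation}
times a factor. For $K=\{i\}$ we have $c_i=s$ and the factor is $1$. For $K=C-i$ we have $c_k=-sa_k$ and the factor is $e^{-s\be_C}$.

Let $\zeta\to0$ along a generic line, and expand $\prod_K(\zeta_k^v+c_k)^{-1}$ in powers of $\zeta$. The terms of degree greater than $n$ contribute $0$ in the limit. Since $\langle\zeta,v\rangle=\sum_{\si_v}\zeta_k^v\ka_k$, the operator $\p_k$ multiplies the $v$th term by $\zeta^v_k$. So by \eqref{eq:brion} for $F_K$, the sum \eqref{eq:group} tends to $\prod_K(\p_k+c_k)^{-1}\vol F_K$.

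Finally, $\p_i\vol F_{C-i}=0$ and $a_i=1$. Therefore $\vol F_{C-i}=-s(\p_i-sa_i)^{-1}\vol F_{C-i}$, which gives the stated form.
\end{proof}

The point of the lemma is that the operator attached to $C$ does not depend on $i$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By \eqref{eq:der}, (i) implies (ii).

Assume (ii), and fix a circuit $C$. For $R$ disjoint from $C$, consider the homogeneous polynomial
$$
Q_R=\sum_{i\in C}\ga_i\vol F_{(C\cup R)-i}.
$$
It vanishes at the given $\ka$, by (ii) for $K=C\cup R$; the terms of (ii) with $i\in R$ are zero because $F_C=\emptyset$.

We show by downward induction on $|R|$ that $Q_R$ vanishes identically. We may assume that one of the faces in the sum is nonempty. Then the relation of $C$ is the only linear relation among the conormals indexed by $C\cup R$. For $k\notin C\cup R$ we have $\p_kQ_R=Q_{R+k}=0$. So $Q_R$ depends only on the $\ka_k$ with $k\in C\cup R$. It is also invariant under translations of $\De$. Hence it is a constant times a power of $\be_C$. As $\be_C(\ka)>0$, the constant is zero.

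In particular $Q_\emptyset=0$ for every circuit. Multiply the formula of Lemma~\ref{le:loc} by $\ga_i$ and sum over $i$. All the circuit terms cancel, leaving
$$
\sum_i\ga_i\int_\De e^{-s\ell_i}=\sum_{m\ge1}(-1)^{m-1}s^{-m}\sum_i\ga_i\p_i^mV .
$$
The left side is bounded as $s\to0$, and the right side is a polynomial in $1/s$ with no constant term. So both vanish. The right side gives \eqref{eq:power} for $m\ge1$. The Taylor coefficients of the left side give (iii) for polynomial $g$, and hence for continuous $g$. Taking $g=1$ gives \eqref{eq:power} for $m=0$. Taking $g(t)=t$ shows that (iii) implies (i).

Now assume (i). By \eqref{eq:der} and \eqref{eq:power}, with $z$ a formal variable,
$$
\sum_Kz^{|K|}\int_{F_K}h=-z\prod_k(1+z\p_k)\sum_i\ga_i(1+z\p_i)^{-1}V=0.
$$
The coefficient of $z^{n-m}$ says that $h(B_m)=0$, which is (iv). The case $m=n$ of (iv) is (i).
\end{proof}

\begin{cor}\label{cor:lattice}
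A mass linear vector on a smooth polytope is lattice mass linear.
\end{cor}

\begin{proof}
Fix an integral $\ka$ in the chamber, and let $h$ be defined using $\ka$. The function defined using $\ka+\delta$ is $h+\sum\ga_i\delta_i$. So mass linearity gives
$$
\int_{\De(\ka+\delta)}h=-\Bigl(\sum\ga_i\delta_i\Bigr)V(\ka+\delta).
$$
By \eqref{eq:KP},
$$
\phi(\ka)=-\prod_k\tau(\p_k)\sum_i\ga_i\,\frac{\tau'}{\tau}(\p_i)\,V(\ka),
$$
and this vanishes by \eqref{eq:power}.
\end{proof}

\subsection{Crossing a wall}

\begin{prop}\label{prop:wall}
Let $\De_+$ be obtained from $\De_-$ by an elementary move. Then $\ga$ is lattice mass linear on $\De_+$ if and only if it is lattice mass linear on $\De_-$ and the move is balanced.
\end{prop}

\begin{proof}
Put $a=\sum a_i$ and $b=\sum b_j$, so that $a>b\ge0$. Let $\Cc_\pm$ and $\phi_\pm$ be the chambers and quasi-polynomials of $\De_\pm$, with $\phi_-=0$ if $J=\emptyset$. Let $U$ be the component containing $\ka^0$ of the complement of all the other circuit hyperplanes. It is an open convex cone.

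For $c\in\Z$, \emph{level $c$} is the set of $\ka\in\Z^N$ with $\be(\ka)=c$. A statement holds \emph{far out} on level $c$ if it holds at all points of that level that lie in $U$ sufficiently far from $\p U$. These points fill arbitrarily large balls in the level. So a quasi-polynomial that vanishes far out on a level vanishes on the whole level.

Apply Lemma~\ref{le:overlap} with $\theta$ close to the indicator vector of $I$, and then of $J$. We obtain
\begin{equation}\label{eq:strip}
\begin{aligned}
\phi&=\phi_+\quad\text{far out on each level }c>-a,\\
\phi&=\phi_-\quad\text{far out on each level }c<b.
\end{aligned}
\end{equation}

Let $\nabla_kg(\ka)=g(\ka)-g(\ka-e_k)$ and $\nabla_K=\prod_{k\in K}\nabla_k$. Let $\chi$ be the indicator function of the nonnegative integers. Then
\begin{equation}\label{eq:phi}
\phi=\sum_{p\in\La}\sum_i\ga_i\ell_i\prod_k\chi(\ell_k),
\end{equation}
and $\nabla_k$ acts only on the factor involving $\ell_k$. It takes $\chi(\ell_k)$ to the indicator of $\ell_k=0$, and takes $\ell_k\chi(\ell_k)$ to the indicator of $\ell_k\ge1$.

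\step{Claim 1:} \emph{If $\phi_+=0$, then $\phi_-=0$.}

We may assume $J\ne\emptyset$. When $\nabla_J^2$ is applied to \eqref{eq:phi}, the only points $p$ that contribute have $\ell_i\geq0$ for $i\in I$ and $\ell_j\in\{0,1\}$ for $j\in J$. By \eqref{eq:beta} there are no such points if $\be(\ka)<-b$. Hence $\nabla_J^2\phi_-$ vanishes deep inside $\Cc_-$, and therefore identically.

The equation $\nabla_J^2\phi_-(\ka)=0$ expresses $\phi_-(\ka)$ in terms of values on the $2b$ levels just above $\be(\ka)$. By \eqref{eq:strip}, $\phi_-$ vanishes on all levels $c$ with $-a<c<b$. There are $a+b-1\ge2b$ of these. By downward induction $\phi_-$ vanishes on all levels $c<b$, so $\phi_-=0$.

\step{Claim 2:} \emph{For $\ka\in\Z^N$ with $\be(\ka)\ge0$,}
\begin{equation}\label{eq:nabla}
\nabla_{I\cup J}\,\phi(\ka)=
\begin{cases}
\sum_{p\in Z(\ka)\cap\La}h(p)&\text{if }\be(\ka)=0,\\[2pt]
\sum_{i\in I}\ga_i\,\#(Z_i(\ka)\cap\La)&\text{if }\be(\ka)>0.
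\end{cases}
\end{equation}

Indeed, for any $K$, \eqref{eq:phi} gives
$$
\nabla_K\phi=\sum_{p\in F_K\cap\La}h(p)+\sum_{k\in K}\ga_k\,\#\bigl((F_{K-k}\smallsetminus F_K)\cap\La\bigr).
$$
Take $K=I\cup J$ and use \eqref{eq:beta}. If $\be=0$, then $F_{K-k}=F_K$ for all $k\in K$. If $\be>0$, then $F_K$ and all $F_{K-j}$ with $j\in J$ are empty. This proves the claim.

\medskip
Next we note that (B1) holds exactly when \eqref{eq:nabla} vanishes far out on level $0$. To see this, observe that if $Z(\ka)$ contains a lattice point, a lattice translation makes $\ka_k=0$ for all $k\in I\cup J$ without changing the sum. The points of $U$ of this form fill an open subcone of the chamber of $Z$. On that chamber the sum is a quasi-polynomial.

Suppose now that $\phi_+=0$. Then $\phi_-=0$ by Claim 1. By \eqref{eq:strip}, $\phi$ vanishes far out on every level. So does $\nabla_{I\cup J}\phi$, and (B1) follows. If $\ka\in\Cc_+$ is integral, then Lemma~\ref{le:overlap} applies to every point $\ka-\sum_{k\in K}e_k$, so $\phi$ vanishes at all of them. Thus \eqref{eq:nabla} gives (B2).

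Conversely, suppose that $\phi_-=0$ and the move is balanced. Then $\phi$ vanishes far out on each level below $b$, and $\nabla_{I\cup J}\phi$ vanishes far out on each level $c\ge0$. For $\ka$ on level $c$, the expression $\nabla_{I\cup J}\phi(\ka)$ has exactly one term on level $c+b$, namely $\pm\phi(\ka-\sum_Je_j)$. All its other terms lie on lower levels. By induction on $c$, $\phi$ vanishes far out on every level. By \eqref{eq:strip}, $\phi_+$ vanishes on every positive level, so $\phi_+=0$.
\end{proof}

\section{Further results}\label{sec:further}

Throughout this section $\De$ is smooth.

\subsection{Blowups}

For an ordinary blowup, the first balancing condition implies the second.

\begin{prop}\label{prop:blow}
Let $\De'$ be the blowup of $\De$ along $f=F_I$. Then $H$ is mass linear on $\De'$ if and only if it is mass linear on $\De$ and $\langle H,c_f\rangle=\langle H,c_\De\rangle$ on the chamber of $\De$. In this case the exceptional divisor is symmetric and the other coefficients are unchanged.
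\end{prop}

\begin{proof}
The blowup is an elementary move with center $f$ and relation $\sum_I\eta_i=\eta_0$. Here $\De_-$ is $\De$ with the redundant inequality $\ell_0\ge0$ added. By Corollary~\ref{cor:lattice} and Proposition~\ref{prop:wall}, $(\ga_0,\ga)$ is mass linear on $\De'$ exactly when $\ga_0=0$, $\ga$ is mass linear on $\De$, and (B1) and (B2) hold. Since $f$ is smooth, (B1) says that $\int_fh=0$ on the chamber. This is the stated condition on $c_f$.

It remains to deduce (B2). Let $W=\p_IV$ be the volume polynomial of $f$. By \eqref{eq:power} for $\De$, we have $\sum_k\ga_k\p_k^mW=0$ for all $m$. By Lemma~\ref{le:res} and \eqref{eq:power} for $f$, the same holds for the sum over $k\notin I$. Subtracting, we find
$$
\sum_{i\in I}\ga_iW(\ka-te_i)=0\qquad\text{identically in }\ka\text{ and }t.
$$
Apply $\prod_{k\notin I}\tau(\p_k)$. By \eqref{eq:KP} for $f$, the same identity holds for the polynomial that counts the lattice points of $f$. Since $Z_i$ is $f$ with support numbers $\ka-\be(\ka)e_i$, this is (B2).
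\end{proof}

If $f$ lies in every asymmetric facet, then $h$ vanishes on $f$, so the condition holds.

\subsection{Asymmetric facets}

Define the {\bf width} of $F_j$ to be $w_j=\max_\De\ell_j$.

\begin{prop}\label{prop:wide}
Let $\ga$ be mass linear, and let $F_j$ be a facet of maximal width. If $F_j$ is asymmetric, then it is equivalent to another facet. Hence every mass linear vector acquires a symmetric facet after an inessential vector is subtracted.
\end{prop}

\begin{proof}
Choose a vertex $v$ with $\ell_j(v)=w_j$. By Lemma~\ref{le:block}, $B(v,j)$ contains some $i\ne j$. The edge $e$ that leaves $F_i$ at $v$ has length $w_j$.

Let $k\ne i,j$. If $F_k$ does not contain $e$, then the values of $\ell_k$ at the two ends of $e$ lie in $(0,w_j]$. They differ by an integer multiple of $w_j$, so they are equal. Thus $e$ is parallel to every facet except $F_i$ and $F_j$, and these two facets are equivalent. For the last statement, subtract $\ga_j(e_j-e_i)$.
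\end{proof}

\begin{prop}\label{prop:cube}
A mass linear vector has at most $2n$ asymmetric facets. If it has $2n$, then $\De$ is a product of $n$ segments.
\end{prop}

\begin{proof}
Let $S$ be the support of $\ga$, and let $v$ be a vertex. A block that meets $S$ contains at least two elements of $S$, of which at most one is outside $\si_v$. So $|S|\le2|S\cap\si_v|\le2n$.

Suppose that equality holds. Then $\si_v\subset S$ for all $v$, so $N=2n$, and every block has two elements. We use induction on $n$, the case $n=1$ being trivial. The proof of Proposition~\ref{prop:wide} gives a block $\{i,j\}$ of equivalent facets, and $\ga_i=-\ga_j$. The mass linear vector $\ga-\ga_j(e_j-e_i)$ vanishes exactly at $i$ and $j$. By \eqref{eq:der} and Lemma~\ref{le:res}, it induces a mass linear vector on $F_i$ with $2n-2$ asymmetric facets. So $F_i$ is a product of segments, and its facets are the $F_k\cap F_i$ with $k\ne i,j$. In particular $F_i\cap F_j=\emptyset$.

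Some direction is parallel to all facets other than $F_i$ and $F_j$. So every nonempty intersection of those facets meets $F_i$. It follows that the facets of $\De$ fall into $n$ pairs, with the two facets in each pair disjoint.

Each pair $\{k,l\}$ is a block at any vertex of $F_k$, so $\ga_k=-\ga_l\neq0$. Then \eqref{eq:der} gives $x_k=x_l$. So there is a vector on which $\eta_k$ and $\eta_l$ take the values $1$ and $-1$, and all other conormals vanish. These $n$ vectors form a basis of $\ft^*$. Hence $\eta_l=-\eta_k$ for each pair, and $\De$ is a product of segments.
\end{proof}

\subsection{Polytopes with many mass linear functions}

Let $L\subset\R^N$ be the space of mass linear vectors. By \cite[Theorem~1.20]{I}, $\dim L=n$ exactly when $\De$ is a product of simplices, and then all of $L$ is inessential. Here is the next case.

\begin{prop}\label{prop:large}
We have $\dim L=n-1$ if and only if $M$ is a toric bundle $\mathbb P(\Ll^{m_0}\oplus\dots\oplus\Ll^{m_k})$ over a product of projective spaces, where $\Ll$ is a nontrivial line bundle, the integers $m_i$ are not all equal, and
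\begin{itemize}
\item[(a)] the $m_i$ take exactly two values, or
\item[(b)] $c_1(\Ll)^2=0$.
\end{itemize}
\end{prop}

\begin{proof}
The polytope of such a bundle is not a product of simplices, since the conormals of some base simplex do not sum to zero. So $\dim L<n$. In case (a) there are at most $N-n+1$ equivalence classes of facets, so the inessential vectors already give dimension $n-1$. In case (b), $\Ll$ comes from a single factor $\mathbb{CP}^1$. Then $\De$ is the product of some simplices with a $\De_k$ bundle over $\De_1$, and the latter has a $k$-dimensional space of mass linear functions by \cite[Proposition~3.1.1]{II}. Again $\dim L=n-1$.

Conversely, assume $\dim L=n-1$. By \eqref{eq:power} with $m=1$, there is a nonzero $\nu\in\ft$ such that $L$ consists of the vectors $(\langle\eta_i,\xi\rangle)_i$ with $\langle\nu,\xi\rangle=0$. Choose a vertex $v$, lying on a facet with conormal in $\R\nu$ if there is such a facet. Write $\nu=\sum_{\si_v}\nu_i\eta_i$, and put $\nu_j=0$ and $B_j=B(v,j)$ for $j\notin\si_v$.

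By Lemma~\ref{le:block}, $\sum_{B_j}\eta_i=c_j\nu$ for some $c_j$. So $\De$ is described by $\ell_i\geq0$ and the equations
\begin{equation}\label{eq:blocks}
\sum_{i\in B_j}\ell_i=\ell_j(v)+c_j\sum_i\nu_i\ell_i\qquad(j\notin\si_v).
\end{equation}
The left side is constant along the edge leaving $F_i$ for $i\in B_j-j$. Hence $c_j\nu_i=0$ for $i\in B_j$. Call a block \emph{twisted} if it contains an $i$ with $\nu_i\ne0$. Some block is twisted, since $\nu\neq0$. Some $c_l$ is nonzero, since $\De$ is not a product of simplices.

Put $D=\sum c_lx_l$. The edge directions at $v$ give the relations $x_i=x_j-\nu_iD$ for $i\in B_j$. By counting dimensions, $L$ consists of all $\ga$ that sum to zero over each $B_j$ and satisfy $\sum\nu_i\ga_i=0$.

Suppose that there are two twisted blocks, with $i\in B_j$, $i'\in B_{j'}$ and $\nu_i\nu_{i'}\ne0$. By the choice of $v$, no conormal lies in $\R\nu$, so no block is a singleton. Choose $l$ with $c_l\neq0$, and $m\in B_l-l$. The vector $(e_i-e_j)/\nu_i-(e_{i'}-e_{j'})/\nu_{i'}$ lies in $L$, so \eqref{eq:power} with exponent $2$ gives
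$$
2D(x_{j'}-x_j)+(\nu_i-\nu_{i'})D^2=0.
$$
By \eqref{eq:blocks}, the $2$-face spanned at $v$ by the edges leaving $F_i$ and $F_m$ is a trapezoid, bounded by $F_i,F_m,F_j,F_l$. On its toric surface we have $x_{j'}=0$, $D=c_lx_l$, $x_l^2=x_lx_m=0$, and $x_jx_l=1$. So the displayed class evaluates to $-2c_l\ne0$, a contradiction.

Thus there is exactly one twisted block $B_j$. The edges at $v$ that end on $F_j$ span a simplex, which meets no $F_l$ with $l\notin\si_v+j$. So for $l\ne j$ the right side of \eqref{eq:blocks} is positive on all of $\De$. Therefore $\De$ is a bundle whose fiber is this simplex and whose base is the product of the simplices of the other blocks. Scale $\nu$ so that the $\nu_i$ are coprime integers. Then $M$ has the stated form, with $c_1(\Ll)=\pm D$ and exponents $\nu_i$, $i\in B_j$.

If these exponents take at least three values, choose a nonzero $\ga\in L$ supported on three indices of $B_j$ with distinct $\nu_i$. Then $\sum\ga_i\nu_i^2\neq0$, while $0=\sum\ga_ix_i^2=D^2\sum\ga_i\nu_i^2$. So (b) holds.
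\end{proof}

\begin{cor}
For $n\ge2$, the quotient of $L$ by the inessential vectors has dimension at most $n-2$, and this bound is attained.
\end{cor}

\begin{proof}
If $\dim L=n$, the quotient is zero. If $\dim L=n-1$, the base in Proposition~\ref{prop:large} supplies a pair of equivalent facets. So the bound holds in all cases. By \cite[Proposition~3.1.1]{II}, it is attained by the $\De_{n-1}$ bundles over $\De_1$ with distinct exponents $m_i$.
\end{proof}

\end{document}
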